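\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cZ{\mathcal{Z}}
\def\bR{\mathbb{R}}

\begin{document}

\title{A short proof of well-posedness for affine SPDEs\\
with rough noise in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Balan, Jolis and
Quer-Sardanyons on the one-dimensional stochastic wave and heat equations with
affine diffusion coefficient, for a noise that is white in time and fractional
in space with index $H\in(1/4,1/2)$. A single pointwise quantity records the
moments of a random field and those of its spatial increments. We show that
stochastic convolution acts on this quantity at most as ordinary convolution
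with an integrable kernel. Existence, uniqueness and the moment bounds follow
from this inequality, for the two equations at once.
\end{abstract}

\noindent {\em MSC 2020:} Primary 60H15; secondary 60H05

\vspace{3mm}

\noindent {\em Keywords:} stochastic wave equation; stochastic heat equation;
rough noise; stochastic convolution

\section{Introduction}

This note concerns the following two equations on $[0,T]\times\bR$:
\begin{equation}
\frac{\partial^2u}{\partial t^2}=\frac{\partial^2u}{\partial x^2}
+\sigma(u)\dot X,\qquad u(0,\cdot)=u_0,\quad
\frac{\partial u}{\partial t}(0,\cdot)=v_0,
\label{wave}\tag{SWE}
\end{equation}
\begin{equation}
\frac{\partial u}{\partial t}=\frac12\,\frac{\partial^2u}{\partial x^2}
+\sigma(u)\dot X,\qquad u(0,\cdot)=u_0.
\label{heat}\tag{SHE}
\end{equation}
Throughout, $\sigma(x)=ax+b$, $H\in(1/4,1/2)$, and $u_0,v_0$ are bounded
$H$-H\"older functions. The Gaussian noise $X$, described in
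Section~\ref{sec-noise}, is white in time and fractional of index $H$ in space.
For $0<t\le T$, the respective fundamental solutions are
$$G_t(x)=\tfrac12\,1_{\{|x|<t\}}\qquad\mbox{and}\qquad
G_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}.$$
We put $G_t=0$ for all other $t$, and write $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$.

Our purpose is to give a simpler proof of the following result of Balan, Jolis
and Quer-Sardanyons \cite[Theorem 1.1]{BJQ}.

\begin{theorem}
\label{main}
Each of the equations \eqref{wave} and \eqref{heat} has an
$L^2(\Omega)$-continuous solution $u$ such that, for every $p\ge2$,
\begin{equation}
\label{moments}
\sup_{(t,x)\in[0,T]\times\bR}E|u(t,x)|^p<\infty
\end{equation}
and
\begin{equation}
\label{increments}
\sup_{(t,x)\in[0,T]\times\bR}\int_0^t\int_{\bR^2}G_{t-s}^2(x-y)\,
\frac{\|u(s,y)-u(s,z)\|_p^2}{|y-z|^{2-2H}}\,dy\,dz\,ds<\infty.
\end{equation}
Every solution that satisfies \eqref{moments} and \eqref{increments} for $p=2$
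is a modification of $u$.
\end{theorem}

The last sentence contains the uniqueness statement established in
\cite[Section 3.3]{BJQ}. By a {\em solution} we mean a predictable field $u$
such that, for each $(t,x)\in[0,T]\times\bR$, the integral below is defined and
\begin{equation}
\label{mild}
u(t,x)=w(t,x)+\int_0^t\int_{\bR}G_{t-s}(x-y)\,\sigma(u(s,y))\,X(ds,dy)
\quad\mbox{a.s.}
\end{equation}
The term $w$ carries the initial data:
\begin{align*}
w(t,x)&=\frac12\int_{-t}^tv_0(x+y)\,dy+\frac{u_0(x+t)+u_0(x-t)}2
&&\mbox{for \eqref{wave}},\\
w(t,x)&=\frac1{\sqrt{2\pi}}\int_{\bR}e^{-y^2/2}\,u_0(x+\sqrt t\,y)\,dy
&&\mbox{for \eqref{heat}}.
\end{align*}

When $H<1/2$, the classical theory of \cite{Walsh,Dalang} does not apply,
since the variance of a stochastic integral depends on the spatial increments of
the integrand. The proof in \cite{BJQ} deals with this in three stages: an
induction giving moment bounds and space-time H\"older estimates for each Picard
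iterate, a coupled recursion for two norms of the differences of iterates, and a
new two-step Gronwall lemma.

The work closest to ours is that of Hu, Huang, L\^e, Nualart and Tindel
\cite[Section 3.1]{HHLNT}. They use a pointwise seminorm of the increments and
prove a Young inequality for stochastic convolution with the heat kernel, in
exponentially weighted supremum norms. For affine $\sigma$, this gives a
contraction argument for \eqref{heat}. Their bound has four terms, balanced by
an auxiliary parameter. It also requires the seminorm to be bounded, whereas
\eqref{increments} only bounds an average of it.

Other approaches address different sets of hypotheses. For linear $\sigma$,
equation \eqref{heat} is solved in \cite{HHLNT2} by a Fourier argument when
$u_0$ lies in a Sobolev space, and in \cite{HHLNT2,HLN} by Wiener chaos
expansions. The chaos method is applied to \eqref{wave} with constant data in
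\cite{BJQ2}, where $H>1/4$ is also shown to be necessary. Nonlinear coefficients
with $\sigma(0)=0$ are treated in \cite{HHLNT,LHW}, in spaces that impose
integrability in $x$.

We make two changes to the method of \cite{BJQ,HHLNT}. First, we regard the
value of a field $Y$ as one more increment, so that there is only one quantity
$NY(t,x)$ to estimate. Second, we estimate it pointwise, before taking any
supremum. If $IY$ is the stochastic convolution of $Y$ with $G$, the outcome is
$$N(IY)\le K*NY,$$
where $K$ is a deterministic kernel whose integral is given by Plancherel's
formula. Iterating this inequality proves existence, and convolving it with
$G^2$ proves uniqueness. No H\"older estimate for the iterates, coupled
recursion or chaos expansion is needed, and the two fundamental solutions are
handled by the same one-line bound.

The individual tools are known. The increment form of the isometry (see
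\cite[Proposition 3.4]{DPV}), the splitting of a product and the use of
Minkowski's inequality in Lemma~\ref{product} come from \cite{BJQ,HHLNT}. For
white noise, exponential weights are used in \cite{CK} and pointwise convolution
bounds in \cite{CD}. The spectral integral in Lemma~\ref{kernel} appears in
\cite{BJQ,HLN}. We prove all the estimates that we use.

Section~\ref{sec-integral} recalls the stochastic integral and gives one moment
bound for it. Section~\ref{sec-proof} proves Theorem~\ref{main}.
Appendix~\ref{app}, which the proof does not use, records that uniqueness also
holds without \eqref{moments} and \eqref{increments}.

As for notation, $\cF f(\xi)=\int_{\bR}e^{-i\xi x}f(x)\,dx$ always acts on the
space variable. For Borel functions $f,g:[0,T]\times\bR\to[0,\infty]$ we set
$$(f*g)(t,x)=\int_0^t\int_{\bR}f(t-s,x-y)\,g(s,y)\,dy\,ds,$$
with $0\cdot\infty=0$. By Tonelli's theorem, $*$ is commutative and associative.

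\section{The noise and the stochastic integral}
\label{sec-integral}

Section~\ref{sec-noise} fixes the standard framework. In
Section~\ref{sec-criterion} we define $N$ and use it to bound stochastic
integrals of products.

\subsection{The noise and its It\^o integral}
\label{sec-noise}

Let $\mu(d\xi)=c_H|\xi|^{1-2H}d\xi$, where $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$.
The noise is the centered Gaussian family indexed by test functions on
$(0,\infty)\times\bR$ with
$$E[X(\varphi)X(\psi)]=\langle\varphi,\psi\rangle_{\cH}
:=\int_0^\infty\int_{\bR}\cF\varphi(s,\cdot)(\xi)\,
\overline{\cF\psi(s,\cdot)(\xi)}\,\mu(d\xi)\,ds.$$
It extends by isometry to indicators of bounded rectangles. We work with its
natural filtration, completed by the null sets.

An {\em elementary process} is a product $\zeta\psi$, where $\psi$ is the
indicator of a rectangle $(s_1,s_2]\times(y_1,y_2]$ and $\zeta$ is bounded and
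measurable at time $s_1$. Its integral is $\zeta X(\psi)$. The usual extension
by linearity and isometry has the following domain (see
\cite[Theorem 4.3]{BGP} or \cite[Section 2.1]{HHLNT}). A predictable field $S$
on $[0,T]\times\bR$ is {\em integrable} when $S(s,\cdot)$ is, for almost all
$(\omega,s)$, a tempered function with locally integrable Fourier transform, and
$$Q(S):=\int_0^T\int_{\bR}|\cF S(s,\cdot)(\xi)|^2\,\mu(d\xi)\,ds$$
has finite expectation. The integral up to time $t$ is then a continuous
martingale whose quadratic variation at time $T$ is $Q(S)$. Thus the
Burkholder--Davis--Gundy inequality reads
\begin{equation}
\label{BDG}
\Big\|\int_0^T\int_{\bR}S(s,y)\,X(ds,dy)\Big\|_p^2\le B_p\,\|Q(S)\|_{p/2},
\qquad p\ge2.
\end{equation}

Recall also that an adapted $L^2(\Omega)$-continuous field has a predictable
modification, obtained as the almost sure limit of step approximations along
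sufficiently fine grids. We always choose this modification.

\subsection{A moment bound for products}
\label{sec-criterion}

We add a point $\infty$ to the set of spatial shifts, and define
$$D_hf(x)=f(x)-f(x+h)\quad(h\in\bR),\qquad D_\infty f=f.$$
On $\bR\cup\{\infty\}$ we use the measure
$m(dh)=|h|^{2H-2}dh+\delta_\infty(dh)$. For fixed $p\ge2$ and a jointly
measurable field $Y$, let
\begin{align*}
NY(t,x)&=\int\|D_hY(t,x)\|_p^2\,m(dh)\\
&=\|Y(t,x)\|_p^2+\int_{\bR}\frac{\|Y(t,x)-Y(t,z)\|_p^2}{|x-z|^{2-2H}}\,dz.
\end{align*}
This is a Borel function with values in $[0,\infty]$, and $\sqrt{NY(t,x)}$
obeys the triangle inequality in $Y$. The definition applies in particular to
deterministic functions. Note that $N$ commutes with spatial translations and
reflections.

The operator $D_h$ has Fourier multiplier $e_h(\xi)=1-e^{ih\xi}$, with
$e_\infty=1$. By scaling,
\begin{equation}
\label{rho}
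\rho(\xi):=\int|e_h(\xi)|^2\,m(dh)=1+\kappa|\xi|^{1-2H},
\end{equation}
where $\kappa=\int_{\bR}|1-e^{ih}|^2|h|^{2H-2}dh$ is finite because $0<H<1/2$.
For $f\in L^2(\bR)$, we apply Plancherel's formula to $D_hf$ and integrate in
$h$, first without and then with the atom at $\infty$. This gives
\begin{align}
\label{gagliardo}
\int_{\bR^2}\frac{|f(y)-f(z)|^2}{|y-z|^{2-2H}}\,dy\,dz
&=\frac{\kappa}{2\pi}\int_{\bR}|\cF f(\xi)|^2|\xi|^{1-2H}\,d\xi,\\
\label{plancherel}
\int_{\bR}Nf(x)\,dx&=\frac1{2\pi}\int_{\bR}|\cF f(\xi)|^2\rho(\xi)\,d\xi.
\end{align}

\begin{lemma}
\label{product}
Let $g$ be a deterministic Borel function and $Y$ a predictable field. If the
right-hand side below is finite, then $gY$ is integrable and
$$\Big\|\int_0^T\int_{\bR}g(s,y)Y(s,y)\,X(ds,dy)\Big\|_p^2
\le C_p\int_0^T\int_{\bR}Ng(s,y)\,NY(s,y)\,dy\,ds,$$
where $C_p=4\pi c_HB_p/\kappa$.
\end{lemma}

\noindent{\bf Proof:} Put $S=gY$. Since $E|S|^2\le Ng\cdot NY$, we have
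$S(s,\cdot)\in L^2(\bR)$ for almost all $(\omega,s)$. Omitting $s$, write
$$S(y)-S(z)=g(y)\big(Y(y)-Y(z)\big)+\big(g(y)-g(z)\big)Y(z).$$
We use $\|A+B\|_p^2\le2\|A\|_p^2+2\|B\|_p^2$ and exchange $y$ and $z$ in the
second term. The two resulting terms are the cross terms of the product
$Ng\cdot NY$, so
$$\int_{\bR^2}\frac{\|S(y)-S(z)\|_p^2}{|y-z|^{2-2H}}\,dy\,dz
\le2\int_{\bR}Ng(y)\,NY(y)\,dy.$$
By \eqref{gagliardo} and Minkowski's inequality in $L^{p/2}(\Omega)$,
$$\|Q(S)\|_{p/2}\le\frac{4\pi c_H}{\kappa}\int_0^T\int_{\bR}Ng\cdot NY\,dy\,ds.$$
Hence $S$ is integrable, and \eqref{BDG} gives the bound. \qed

\section{Proof of Theorem \ref{main}}
\label{sec-proof}

The convolution inequality is proved in Section~\ref{sec-prelim}. We deduce
existence from it in Section~\ref{sec-picard}, and uniqueness in
Section~\ref{sec-unique}.

\subsection{Preliminary results}
\label{sec-prelim}

Define
$$IY(t,x)=\int_0^t\int_{\bR}G_{t-s}(x-y)\,Y(s,y)\,X(ds,dy),
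\qquad K=C_p\int N(D_hG)\,m(dh).$$

\begin{lemma}
\label{kernel}
The functions $K$, $NG$ and $G^2$ are integrable on $[0,T]\times\bR$.
\end{lemma}

\noindent{\bf Proof:} The function $|\cF G_t(\xi)|^2$ equals
$\sin^2(t\xi)/\xi^2$ or $e^{-t\xi^2}$. In both cases
$\int_0^T|\cF G_t(\xi)|^2dt\le C/(1+\xi^2)$, with $C$ depending on $T$.
By \eqref{plancherel} for $f=D_hG_t$, followed by \eqref{rho},
$$\int_0^T\int_{\bR}K\,dx\,dt
=\frac{C_p}{2\pi}\int_0^T\int_{\bR}|\cF G_t(\xi)|^2\rho(\xi)^2\,d\xi\,dt
\le\frac{C_pC}{2\pi}\int_{\bR}\frac{\rho(\xi)^2}{1+\xi^2}\,d\xi.$$
The last integrand is $O(|\xi|^{-4H})$ at infinity, and $4H>1$. Finally, the
atom of $m$ gives $K\ge C_p\,NG\ge C_p\,G^2$. \qed

\begin{proposition}
\label{key}
Let $Y$ be a predictable field.

\noindent{\rm(a)} If $NY$ is bounded, then $IY$ is defined at every point,
adapted and $L^p(\Omega)$-continuous.

\noindent{\rm(b)} If $IY$ is defined at every point and jointly measurable, then
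\begin{equation}
\label{convolution}
N(IY)\le K*NY\qquad\mbox{everywhere on }[0,T]\times\bR.
\end{equation}
\end{proposition}

\noindent{\bf Proof:} (a) Since $NG$ is integrable, Lemma~\ref{product} shows
that $IY(t,x)$ is defined, and it is adapted by construction. The integrability
of $NG$ also says that $\Phi(t,x):=(D_hG_t(x))_h$ belongs to
$L^2(\bR^2;L^2(m))$. Lemma~\ref{product} with
$g(s,y)=G_{t'-s}(x'-y)-G_{t-s}(x-y)$ yields
$$\|IY(t',x')-IY(t,x)\|_p^2\le C_p\,(\sup NY)\,
\big\|\Phi(\cdot+t'-t,\cdot+x'-x)-\Phi\big\|_{L^2(\bR^2;L^2(m))}^2.$$
This tends to $0$ as $(t',x')\to(t,x)$, by continuity of translations in $L^2$.

(b) For every $h\in\bR\cup\{\infty\}$, linearity gives
$$D_h(IY)(t,x)=\int_0^t\int_{\bR}(D_hG_{t-s})(x-y)\,Y(s,y)\,X(ds,dy).$$
Therefore, by Lemma~\ref{product},
$$\|D_h(IY)(t,x)\|_p^2\le C_p\,\big(N(D_hG)*NY\big)(t,x),$$
an inequality that is trivial when its right-hand side is infinite. Now
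integrate against $m(dh)$. \qed

\begin{lemma}
\label{iteration}
Let $F_n:[0,T]\times\bR\to[0,\infty]$, $n\ge0$, be Borel functions. If $F_0$ is
bounded and $F_{n+1}\le a^2K*F_n$ for all $n$, then $\sup F_n=O(4^{-n})$.
\end{lemma}

\noindent{\bf Proof:} By Lemma~\ref{kernel} and dominated convergence, there is
$\lambda>0$ with $a^2\int_0^T\int_{\bR}e^{-\lambda t}K(t,x)\,dx\,dt\le1/4$.
Induction gives $F_n(t,x)\le4^{-n}e^{\lambda t}\sup F_0$. \qed

\subsection{Convergence of the Picard iterations}
\label{sec-picard}

Let $\cZ$ be the vector space of predictable $L^2(\Omega)$-continuous fields $Y$
such that $NY$ is bounded for each $p\ge2$. By Proposition~\ref{key} and
Lemma~\ref{kernel}, $I$ maps $\cZ$ into itself. The space $\cZ$ contains the
constants. It also contains $w$: the formulas for $w$ show that it is bounded and
continuous, with $|D_hw|\le C\min(1,|h|^H)$ for $h\in\bR$, and
$$\int_{\bR}\min(1,|h|^{2H})\,|h|^{2H-2}\,dh<\infty
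\qquad\mbox{for }1/4<H<1/2.$$
Consequently, $u^0=w$ and $u^{n+1}=w+I\sigma(u^n)$ define a sequence in $\cZ$.

Fix $p\ge2$. Since $u^{n+2}-u^{n+1}=aI(u^{n+1}-u^n)$, inequality
\eqref{convolution} allows us to apply Lemma~\ref{iteration} to
$F_n=N(u^{n+1}-u^n)$. By the triangle inequality for $\sqrt N$, there is a
constant $C$ such that
\begin{equation}
\label{cauchy}
N(u^k-u^n)\le C\,4^{-n}\qquad\mbox{on }[0,T]\times\bR,\mbox{ for all }k\ge n.
\end{equation}
In particular, $u^n(t,x)$ converges in every $L^p(\Omega)$, uniformly in
$(t,x)$. The limit $u$ is adapted and $L^2(\Omega)$-continuous, so we may take it
predictable. Letting $k\to\infty$ in \eqref{cauchy} and using Fatou's lemma, we
get $N(u-u^n)\le C4^{-n}$. Thus $u\in\cZ$, and by \eqref{convolution},
$$\|I\sigma(u)(t,x)-I\sigma(u^n)(t,x)\|_p^2
\le a^2\big(K*N(u-u^n)\big)(t,x)\longrightarrow0.$$
Passing to the limit in the recursion shows that $u$ satisfies \eqref{mild}.

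The boundedness of $Nu$ gives \eqref{moments}. It also gives
\eqref{increments}, because the integral there is at most $(G^2*Nu)(t,x)$ and
$G^2$ is integrable.

\subsection{Uniqueness}
\label{sec-unique}

Take $p=2$, and let $u,v$ be solutions satisfying \eqref{moments} and
\eqref{increments}. The function $G^2*Nu$ is the sum of $G^2*\|u\|_2^2$ and the
integral in \eqref{increments}, so it is bounded. The same holds for $v$. Hence,
with $d=u-v$, the function $F=G^2*Nd$ is bounded.

Since $d=I(ad)$, Proposition~\ref{key}(b) gives
\begin{equation}
\label{difference}
Nd\le a^2K*Nd.
\end{equation}
Convolving with $G^2$, we obtain $F\le a^2K*F$. Lemma~\ref{iteration}, applied
to the constant sequence $F_n=F$, shows that $F=0$. Therefore
$$0=\int_{\bR}F(T,x)\,dx
=\int_0^T\|G_{T-s}\|_{L^2(\bR)}^2\int_{\bR}Nd(s,y)\,dy\,ds,$$
and $Nd=0$ almost everywhere. The right-hand side of \eqref{difference} then
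vanishes at every point. So $d(t,x)=0$ a.s.\ for every $(t,x)$, and
Theorem~\ref{main} is proved. \qed

\appendix

\section{Uniqueness without moment conditions}
\label{app}

The last sentence of Theorem~\ref{main} remains true for arbitrary solutions.
This goes beyond what is proved in \cite{BJQ}. The argument is the usual
identification of Wiener chaos components (compare \cite{HN,BJQ2}), written here
with polynomials.

\begin{proposition}
Any two solutions of \eqref{mild} are modifications of each other.
\end{proposition}

\noindent{\bf Proof:} Let $Z=P(X(\varphi_1),\dots,X(\varphi_k))$, where $P$ is a
polynomial and the $\varphi_i$ are test functions. Let $Z_i$ be obtained by
replacing $P$ with $\partial_iP$. For integrable $S$, extended by zero after
time $T$,
\begin{equation}
\label{parts}
E\Big[Z\int_0^T\int_{\bR}S\,X(ds,dy)\Big]
=\sum_{i=1}^kE\big[Z_i\,\langle S,\varphi_i\rangle_{\cH}\big].
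\end{equation}
Indeed, if $S=\zeta\psi$ is elementary, then $X(\psi)$ is independent of the
vector formed by $\zeta$ and the components of the $X(\varphi_i)$ orthogonal to
$X(\psi)$. So \eqref{parts} is Gaussian integration by parts in the one variable
$X(\psi)$. The general case follows by linearity and density.

Since $|e_h(\xi)|^2\le4|h\xi|^{1-2H}$, the increments $D_hS(s,\cdot)$,
$h\in\bR$, lie in $L^2(\bR)$ for almost all $(\omega,s)$. Thus
\eqref{gagliardo} holds for $S(s,\cdot)$, and polarization gives
\begin{equation}
\label{polar}
\langle S,\varphi_i\rangle_{\cH}=\frac{2\pi c_H}{\kappa}
\int_0^T\int_{\bR^2}D_hS(s,y)\,D_h\varphi_i(s,y)\,|h|^{2H-2}\,dh\,dy\,ds.
\end{equation}

Now let $d$ be the difference of two solutions. Each $d(t,x)$ is the integral of
$S(s,y)=aG_{t-s}(x-y)d(s,y)$, so it is square-integrable and centered. Suppose
that all the variables $d(s,y)$ are orthogonal to all such $Z$ of degree less
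than $n$; this is true for $n=1$. If $Z$ has degree $n$, then $E[Z_iS(s,y)]=0$
for all $(s,y)$. By \eqref{polar} and Fubini's theorem, which is justified by
the Cauchy--Schwarz inequality, the right-hand side of \eqref{parts} vanishes.
By induction, $d(t,x)$ is orthogonal to every $Z$. These polynomials are dense
in the $L^2$ space of the $\sigma$-field generated by $X$
\cite[Theorem 1.1.1]{Nualart}, so $d(t,x)=0$ a.s. \qed

\begin{thebibliography}{99}

\bibitem{BJQ} Balan, R.M., Jolis, M. and Quer-Sardanyons, L. (2014).
SPDEs with fractional noise in space with index $H<1/2$. arXiv:1407.4080.
Published as: SPDEs with affine multiplicative fractional noise in space with
index $\frac14<H<\frac12$. {\em Electron. J. Probab.} {\bf 20} (2015).

\bibitem{BJQ2} Balan, R.M., Jolis, M. and Quer-Sardanyons, L. (2017).
Intermittency for the hyperbolic Anderson model with rough noise in space.
{\em Stochastic Process. Appl.} {\bf 127}. arXiv:1605.00024.

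\bibitem{BGP} Basse-O'Connor, A., Graversen, S.-E. and Pedersen, J. (2012).
Multiparameter processes with stationary increments: spectral representation and
integration. {\em Electron. J. Probab.} {\bf 17}.

\bibitem{CD} Chen, L. and Dalang, R.C. (2015). Moments and growth indices for
the nonlinear stochastic heat equation with rough initial conditions.
{\em Ann. Probab.} {\bf 43}, 3006--3051.

\bibitem{CK} Conus, D. and Khoshnevisan, D. (2012). On the existence and
position of the farthest peaks of a family of stochastic heat and wave
equations. {\em Probab. Theory Related Fields} {\bf 152}, 681--701.

\bibitem{Dalang} Dalang, R.C. (1999). Extending the martingale measure
stochastic integral with applications to spatially homogeneous s.p.d.e.'s.
{\em Electron. J. Probab.} {\bf 4}.

\bibitem{DPV} Di Nezza, E., Palatucci, G. and Valdinoci, E. (2012).
Hitchhiker's guide to the fractional Sobolev spaces. {\em Bull. Sci. Math.}
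{\bf 136}, 521--573.

\bibitem{HHLNT} Hu, Y., Huang, J., L\^e, K., Nualart, D. and Tindel, S. (2017).
Stochastic heat equation with rough dependence in space. {\em Ann. Probab.}
{\bf 45}, 4561--4616. Section numbers refer to arXiv:1505.04924.

\bibitem{HHLNT2} Hu, Y., Huang, J., L\^e, K., Nualart, D. and Tindel, S. (2016).
Parabolic Anderson model with rough dependence in space. arXiv:1612.06437.

\bibitem{HN} Hu, Y. and Nualart, D. (2009). Stochastic heat equation driven by
fractional noise and local time. {\em Probab. Theory Related Fields} {\bf 143},
285--328.

\bibitem{HLN} Huang, J., L\^e, K. and Nualart, D. (2017). Large time asymptotics
for the parabolic Anderson model driven by spatially correlated noise.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 53}. arXiv:1509.00897.

\bibitem{LHW} Liu, S., Hu, Y. and Wang, X. (2022). Nonlinear stochastic wave
equation driven by rough noise. {\em J. Differential Equations} {\bf 331}.
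arXiv:2110.13800.

\bibitem{Nualart} Nualart, D. (2006). {\em The Malliavin Calculus and Related
Topics}, second edition. Springer, Berlin.

\bibitem{Walsh} Walsh, J.B. (1986). An introduction to stochastic partial
differential equations. {\em Lecture Notes in Math.} {\bf 1180}, 265--439.
Springer, Berlin.

\end{thebibliography}

\end{document}
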